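# Landau damping and thermal resonances of the monopole mode of a large Bose-Einstein condensate in a spherical trap: an analytic solution

Claude

*Autonomous unpublished manuscript*

## Abstract

The coupling of the monopole mode of a spherically trapped condensate to thermal Bogoliubov excitations is worked out analytically in the Thomas-Fermi limit. The transition amplitude reduces to a matrix element of the kinetic energy. The Landau damping rate then becomes an explicit quadrature, valid for any ratio $k_BT/\mu$ and free of phenomenological level widths. Only excitations with energy below $3\mu$ contribute. The rate is linear in $T$ at high temperature and vanishes as $T^7$ at low temperature, with a coefficient obtained in closed form. The temperature-induced resonances previously predicted between low-lying modes cancel in this limit. The one thermal line that remains lies at twice the trap frequency, and its strength is calculated.

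## I. INTRODUCTION

Collective oscillations of trapped condensates are damped at finite temperature [1], and the monopole mode has been observed in an isotropic trap [2]. In the collisionless regime the main damping mechanism is the absorption of oscillation quanta by thermal excitations. For a uniform gas this Landau damping is known analytically: it grows as $T^4$ for $k_BT\ll\mu$ and as $T$ for $k_BT\gg\mu$ [3–5].

For a spherical trap the golden-rule rate was first evaluated by Guilleumas and Pitaevskii [6], who solved the Bogoliubov equations numerically. They interpreted a few strong transitions as temperature-induced resonances. They gave the remaining transitions a Lorentzian width $\Delta$ and extrapolated to $\Delta=0$, with an estimated accuracy of 10%. Similar calculations were made in Refs. [7,8]. Jackson and Zaremba [8] also derived a semiclassical Hartree-Fock formula, which is evaluated by sampling trajectories. An earlier trajectory formula, due to Fedichev, Shlyapnikov and Walraven [9], assumes stochastic motion and gives a $T^{3/2}$ law at low temperature in anisotropic traps. Direct driving of the thermal cloud was included numerically in Ref. [10], and frequency shifts of large condensates were obtained in Ref. [11]. To our knowledge, the damping rate in the spherical trap has not been found analytically.

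Here we solve the problem of Ref. [6] for a large condensate, keeping the full Bogoliubov character of the excitations. We find

$$\frac{\gamma}{\Omega_M}=\sqrt{n_0a^3}\;F(\theta),\qquad \theta=\frac{k_BT}{\mu},\tag{1}$$

where $\Omega_M$ is the monopole frequency, $n_0$ the central density and $a$ the scattering length. The universal function $F$ is given by Eqs. (29) and (30), and its limits by Eqs. (31) and (35). We use three known tools: the scaling transformation [12], the semiclassical theory of trapped quasiparticles [13], and the description of Landau damping by resonant orbits, familiar from other systems [14].

Section II describes the excitations and their orbits. Section III simplifies the transition amplitude, and Sec. IV gives the response to a modulation of the trap. The resonances and the damping rate are obtained in Sec. V.

## II. ELEMENTARY EXCITATIONS AND THEIR ORBITS

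We set $\hbar=m=\omega_{\rm ho}=1$, and write $K=-\nabla^2/2$, $V=r^2/2$ and $g=4\pi a$. In a trap of frequency $1+\delta\omega_{\rm ho}(t)$ the field obeys

$$i\partial_t\Psi=\left[K+(1+\delta\omega_{\rm ho})^2V+g|\Psi|^2\right]\Psi .\tag{2}$$

Let $\Psi_0$ be the ground state of the static trap and $\rho_0=\Psi_0^2$. The Bogoliubov spinors $\Phi_j=(u_j,v_j)^T$ satisfy

$$\mathcal L\Phi_j=E_j\sigma_z\Phi_j,\qquad \mathcal L=K+V-\mu+W,\qquad W=g\rho_0(2+\sigma_x),\tag{3}$$

with $\int\Phi_k^\dagger\sigma_z\Phi_i\,d\mathbf r=\delta_{ki}$. They have Bose occupations $f_j$. In the Thomas-Fermi limit $g\rho_0=\mu-V$ for $r<R=\sqrt{2\mu}$, and

$$\Omega_M=\sqrt5,\qquad M\equiv\int r^2\rho_0\,d\mathbf r=\frac67N_0\mu,\qquad \frac{\mu^3}{N_0}=15\sqrt{\frac\pi8}\,\sqrt{n_0a^3},\tag{4}$$

where $N_0$ is the number of condensed atoms at the temperature considered.

We make two approximations.

1. As in Ref. [6], the excitations are collisionless and their coupling is treated by the golden rule. This is the leading order in $\sqrt{n_0a^3}$.
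2. We keep the leading order for $\mu\to\infty$ at fixed $\theta$. The condensate then has the Thomas-Fermi form, and excitations with $E\sim\mu$ are semiclassical.

We use the following standard consequences of the second approximation [13,15]. The levels of given $l$ obey the Bohr-Sommerfeld rule for the local Bogoliubov dispersion law, so their spacing is the classical radial frequency $\omega_r$. A matrix element between radial levels $n$ and $n+j$ tends to the $j$th Fourier coefficient of the corresponding classical quantity.

Write the position as $R\mathbf x$, the momentum as $R\mathbf p$, the energy as $\mu\varepsilon$ and the angular momentum as $2\mu\lambda$. With $s=p^2$ the classical Hamiltonian is

$$\varepsilon=\sqrt{s^2+2s(1-x^2)}\quad(x<1),\qquad \varepsilon=s+x^2-1\quad(x>1),\tag{5}$$

and the equations of motion are $\dot{\mathbf x}=\frac12\partial_{\mathbf p}\varepsilon$, $\dot{\mathbf p}=-\frac12\partial_{\mathbf x}\varepsilon$. The kinetic energy of an excitation is $\mu h$, where $h=s(u_p^2+v_p^2)$ and $u_p,v_p$ are the local Bogoliubov amplitudes. Thus

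$$h=\frac\varepsilon2+\frac{s^2}{2\varepsilon}\quad(x<1),\qquad h=s\quad(x>1).\tag{6}$$

The motion is integrable [13], and we need its explicit time dependence. Define

$$\begin{gathered}\nu=\lambda^2/\varepsilon,\qquad q=\sqrt{\varepsilon(1-\nu)},\qquad Z=\varepsilon+2\nu,\\ Q=\varepsilon Z,\qquad \kappa=\sqrt{2Z/\varepsilon},\qquad B=(1+\varepsilon)^2-4\lambda^2 .\end{gathered}\tag{7}$$

Inside the condensate, Eq. (5) gives for $\xi=\mathbf x\cdot\mathbf p$

$$\xi^2=x^2s-\lambda^2=\tfrac12(s^2+2s-Q),\qquad \dot s=2\xi s/\varepsilon .\tag{8}$$

The variable $s$ increases outwards and equals $\varepsilon$ at the surface, where $\xi^2=\varepsilon(1-\nu)$. Hence an orbit enters the condensate if and only if $\nu<1$, and $\nu$ is the squared sine of its angle of incidence.

By Eq. (8), $y=1/s$ obeys $\dot y^2=2(1+2y-Qy^2)/\varepsilon^2$, so it oscillates harmonically. With $t=0$ at the inner turning point,

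$$s(t)=\frac{Q}{1+\sqrt{1+Q}\,\cos\kappa t}.\tag{9}$$

The surface is reached at the time $t_{\rm in}<\pi/\kappa$ given by

$$\cos\kappa t_{\rm in}=\frac{Z-1}{\sqrt{1+Q}},\qquad \sin\kappa t_{\rm in}=\frac{\kappa q}{\sqrt{1+Q}} .\tag{10}$$

Outside, the motion is that of the bare oscillator. If $t'$ is the time remaining until the outer turning point, then $2x^2=1+\varepsilon+\sqrt B\cos2t'$. Therefore

$$h=\frac\varepsilon2+\frac{1-\sqrt B\cos2t'}{2},\qquad \cos2t_{\rm out}=\frac{1-\varepsilon}{\sqrt B},\qquad \sin2t_{\rm out}=\frac{2q}{\sqrt B},\tag{11}$$

where $t_{\rm out}<\pi/2$ is the value of $t'$ at the surface. The radial half-period is $\tau(\varepsilon,\nu)=t_{\rm in}+t_{\rm out}$, and $\omega_r=\pi/\tau$.

Orbits that miss the condensate have $\varepsilon>1$, $0\le B<(\varepsilon-1)^2$ and $\omega_r=2$.

## III. PERTURBATION THEORY

Following Ref. [12], we put

$$\Psi=b^{-3/2}e^{i\dot br^2/2b-i\mu\tilde t}\,\tilde\Psi(\mathbf r/b,\tilde t),\qquad d\tilde t=\frac{dt}{b^3},\qquad \ddot b+(1+\delta\omega_{\rm ho})^2b=\frac1{b^4}.\tag{12}$$

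With no approximation, Eq. (2) becomes

$$i\partial_{\tilde t}\tilde\Psi=\left[bK+V-\mu+g|\tilde\Psi|^2\right]\tilde\Psi .\tag{13}$$

The only perturbation in this frame is $\delta b\,K$, where $\delta b=b-1$. Its action on the condensate is the kinetic term that is dropped in the Thomas-Fermi limit. The condensate therefore stays at rest, and the excitations are driven through their kinetic energy alone.

Let us check this against the laboratory-frame amplitude of Refs. [4,6],

$$A_{ik}=2g\!\int\! d\mathbf r\,\Psi_0\left[(u_k^*v_i+v_k^*v_i+u_k^*u_i)u_{\rm osc}+(v_k^*u_i+v_k^*v_i+u_k^*u_i)v_{\rm osc}\right].\tag{14}$$

Take $\delta b=\beta e^{-i\Omega t}+{\rm c.c.}$, with arbitrary $\Omega$. Linearizing Eq. (12) with $\tilde\Psi=\Psi_0$ gives

$$\begin{gathered}u_{\rm osc}=\beta(-D+\chi)\Psi_0,\qquad v_{\rm osc}=\beta(-D-\chi)\Psi_0,\\ D=\tfrac32+\mathbf r\cdot\nabla,\qquad \chi=\Omega V-3\mu/\Omega .\end{gathered}\tag{15}$$

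Write $\langle O\rangle=\int\Phi_k^\dagger O\Phi_i\,d\mathbf r$ and $\omega_{ik}=E_k-E_i$. Since $2\Psi_0D\Psi_0=3\rho_0+\mathbf r\cdot\nabla\rho_0$,

$$A_{ik}/\beta=\langle-3W-(\mathbf r\cdot\nabla W)+2ig\rho_0\chi\sigma_y\rangle .\tag{16}$$

For any $X$ commuting with $\sigma_z$, Eq. (3) implies $\langle[\mathcal L,X]\rangle=\omega_{ik}\langle\sigma_zX\rangle$. We take $X=D$ and $X=\sigma_z\chi$, and use $[K,D]=2K$ and $[K,V]=-D$:

$$\begin{aligned}\langle2K-2V-(\mathbf r\cdot\nabla W)\rangle&=\omega_{ik}\langle\sigma_zD\rangle,\\ \langle-\Omega\sigma_zD-2ig\rho_0\chi\sigma_y\rangle&=\omega_{ik}\langle\chi\rangle .\end{aligned}\tag{17}$$

For $k\ne i$ we also have $\langle\mathcal L\rangle=0$, which eliminates $\langle W\rangle$. Substitution in Eq. (16) yields

$$A_{ik}/\beta=\langle K\rangle+(5-\Omega^2)\langle V\rangle+(\omega_{ik}-\Omega)\langle\sigma_zD-\chi\rangle .\tag{18}$$

No approximation for the states $i,k$ has been made in this identity.

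The last term vanishes when energy is conserved. The second term vanishes for a free oscillation. For a forced oscillation it is cancelled by the direct action $2\delta\omega_{\rm ho}V$ of the trap on the excitations, because Eq. (12) gives $2\delta\omega_{\rm ho}=-(5-\Omega^2)\delta b$. In both cases the physical amplitude is $\beta\langle K\rangle$, as Eq. (13) requires.

A free oscillation has energy $2M\Omega_M^2\beta^2$, so one quantum corresponds to $\beta^2=1/(2M\Omega_M)$. The golden-rule rate of amplitude damping [4,6] is $\gamma=\pi\sum_{ik}|A_{ik}|^2(f_i-f_k)\delta(\omega_{ik}-\Omega_M)$. It becomes

$$\frac{\gamma}{\Omega_M}=\frac{7\pi\,S(\Omega_M)}{60N_0\mu},\qquad S(\omega)=\sum_{ik}|\langle K\rangle|^2(f_i-f_k)\,\delta(\omega_{ik}-\omega).\tag{19}$$

## IV. RESPONSE FUNCTION

Let $\alpha(\omega)$ be the response of the second moment of the total density to the force $-\delta\omega_{\rm ho}$. At $T=0$, Eq. (12) gives $\alpha_0=4M/(5-\omega^2)$.

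A modulation of amplitude $\delta\omega_{\rm ho}$ produces a scale oscillation of amplitude $|\delta b|=2|\delta\omega_{\rm ho}/(5-\omega^2)|$. The excitations then absorb the power $(\pi/2)\omega|\delta b|^2S(\omega)$. Equating this to $(\omega/2)|\delta\omega_{\rm ho}|^2\,{\rm Im}\,\alpha$, we find outside the monopole line

$${\rm Im}\,\alpha(\omega)=\frac{4\pi S(\omega)}{(5-\omega^2)^2}.\tag{20}$$

### A. Low-lying excitations

The lowest modes are not semiclassical and must be treated separately. Put $\tilde\Psi=\sqrt{\rho_0+\delta\rho}\,e^{i\varphi}$ in Eq. (13) and take the hydrodynamic limit, in which the quantum pressure is dropped. Let $w_j$ be the real orthonormal eigenfunctions of $-\nabla\cdot(g\rho_0\nabla)$. Their eigenvalues are $E_j^2=2n^2+2nl+3n+l$ [16]. Expanding $\varphi$ and $\delta\rho$ in this basis, we obtain the quadratic Hamiltonian

$$H_2=\int\! d\mathbf r\left[\frac b2\rho_0(\nabla\varphi)^2+\frac g2\delta\rho^2\right]=\sum_j\left[\frac{bE_j^2}{2g}\varphi_j^2+\frac g2\delta\rho_j^2\right].\tag{21}$$

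The modes are independent for every function $b(t)$. This decoupling is familiar from expanding condensates [17]. Here it implies that neither the monopole oscillation nor the trap modulation causes transitions $i\to k$ between hydrodynamic modes. Only pair creation at $\omega=2E_j$ is possible. Its weight does not grow like the $\mu^4$ found below, and it cannot occur at $\Omega_M$ because $E_j^2$ is an integer.

### B. Semiclassical excitations

The operator $K$ conserves $l$ and $m$. For a transition $n\to n+j$ we have

$$\langle K\rangle\to\mu h_j,\qquad h_j=\frac1\tau\int_0^\tau h(t)\cos(j\omega_rt)\,dt .$$

Also $f_i-f_k\to-(j\omega_r/\mu)f'(\varepsilon)$, where $f(\varepsilon)=(e^{\varepsilon/\theta}-1)^{-1}$. The sums become $\sum_l(2l+1)\to4\mu^2\int d\lambda^2$ and $\sum_n\to\mu\int d\varepsilon/\omega_r$. Hence

$$S(\omega)=4\mu^4\sum_{j\ge1}j\int d\varepsilon\,d\lambda^2\;h_j^2\,(-f')\,\delta(j\omega_r-\omega).\tag{22}$$

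The limit is taken after integration against a smooth function of $\omega$. In the language of Ref. [6], we let $\mu\to\infty$ first and $\Delta\to0$ afterwards. The levels of a given $l$ remain widely spaced, but the transition frequencies become dense because $\omega_r$ varies from orbit to orbit. Chaotic motion is not needed.

## V. RESULTS

### A. Temperature-induced resonances

The function $\tau$ is analytic and nonconstant for $\varepsilon>0$, $0<\nu<1$. Its level sets therefore have zero area, and orbits entering the condensate produce no discrete line in Eq. (22).

Orbits that miss the condensate all have $\omega_r=2$, and their only harmonic is $|h_1|=\sqrt B/4$. Since $|d\lambda^2|=dB/4$, we get $\int h_1^2\,d\lambda^2=(\varepsilon-1)^4/128$. Integration over $\varepsilon>1$ gives the line

$$S_{\rm line}(\omega)=\tfrac34(k_BT)^4\,g_4(e^{-\mu/k_BT})\,\delta(\omega-2),\tag{23}$$

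where $g_4(z)=\sum_{j\ge1}z^j/j^4$. Let $A_1$ and $A_0$ be the residues of $\alpha$ at this line and at the monopole pole. From Eq. (20), in ordinary units,

$$\frac{A_1}{A_0}=\frac{7\sqrt5}{4}\,\frac{(k_BT)^4\,g_4(e^{-\mu/k_BT})}{N_0\,\mu\,(\hbar\omega_{\rm ho})^3}.\tag{24}$$

A thermal feature near $2\omega_{\rm ho}$ is known from numerical work [10]. Equation (24) gives the strength of its sharp part, which is the only discrete thermal line at leading order.

The resonances of Ref. [6] are transitions $n=0\to1$ at small $l$. By Sec. IV A they are absent in the Thomas-Fermi limit. This includes the $l=5$ transition, although its frequency $\sqrt{20}-\sqrt5$ coincides with $\Omega_M$. It also includes the dipole transitions, which had to be removed by hand in Ref. [6].

Large strengths were nevertheless found numerically [6,8], and Eq. (18) suggests two reasons. First, the strengths were evaluated with $\Omega=\Omega_M\neq\omega_{ik}$, so the last term of Eq. (18) contributes. Second, if $u_{\rm osc}$ and $v_{\rm osc}$ are orthogonalized to $\Psi_0$, then $\chi$ is shifted by $\chi_0=6\mu/(7\Omega_M)$. The commutator relation with $X=\sigma_z\chi_0$ shows that this adds a spurious term $-\chi_0\omega_{ik}\langle1\rangle$ to $A_{ik}/\beta$.

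With $u_j\simeq-v_j\simeq(g\rho_0/2E_j)^{1/2}w_j$, these two contributions are

$$\frac{A_{ik}}\beta\simeq\frac{2\mu^2}{(2l+5)\Omega_M\sqrt{E_iE_k}}\sqrt{\frac{2l+3}{2l+7}}\left[\frac{22-4l}{2l+9}(\Omega_M-\omega_{ik})+\frac67\omega_{ik}\right].\tag{25}$$

For the parameters of the table in Ref. [6], the strengths $(2l+1)\pi A_{ik}^2(f_i-f_k)/\Omega_M$ are then $0.0092$, $0.0046$ and $0.0029$ for $l=2,3,4$. The tabulated values are $0.0093$, $0.0041$ and $0.0021$. We do not know whether the orthogonalization was made in that work, so this agreement is only an indication. None of our results depends on it.

### B. Resonant orbits

The damping is due to the orbits with $j\omega_r=\sqrt5$. For $j=1$ the condition reads

$$\tau(\varepsilon,\nu)=\tau_*\equiv\pi/\sqrt5=1.4049\ldots\tag{26}$$

We now prove the following statement. *For every $0<\nu<1$, Eq. (26) has exactly one solution $\varepsilon_*(\nu)$. This solution satisfies $\varepsilon_*<3$, and $\partial\tau/\partial\varepsilon>0$ there. No orbit is resonant with $j\ge2$.*

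Differentiation of Eqs. (10) and (11) gives

$$\tau_\varepsilon\equiv\frac{\partial\tau}{\partial\varepsilon}=\frac{\nu t_{\rm in}}Q-\frac{q(1+Z)}{2Z(1+Q)}+\frac{q(1+\varepsilon)}{2\varepsilon B}=\frac{\nu t_{\rm in}}Q+\frac{qP}{Q(1+Q)B},\tag{27a}$$

$$\tau_\nu\equiv\frac{\partial\tau}{\partial\nu}=-\frac{t_{\rm in}}Z-\frac{\varepsilon}{2q}\left[\frac{2+\varepsilon+Q}{Z(1+Q)}-\frac{\varepsilon-1}{B}\right],\tag{27b}$$

where

$$P=(1+\varepsilon)\left[\nu(1-\varepsilon+3\varepsilon^2)-\varepsilon^2\right]+2\nu^2\varepsilon(1+3\varepsilon).$$

Clearly $\tau_\nu<0$ for $\varepsilon\le1$. The same holds for $\nu\le1/2$ and any $\varepsilon$. Indeed, the first term in the bracket of Eq. (27b) exceeds $1/Z$, while

$$B-(\varepsilon-1)Z=1+2\nu+3\varepsilon(1-2\nu)>0 .$$

We divide the $(\varepsilon,\nu)$ strip along the broken line $\nu_b(\varepsilon)=\min(\varepsilon,1)/3$.

*On and above this line $\tau_\varepsilon>0$.* The polynomial $P$ increases with $\nu$, and

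$$P(\varepsilon,\tfrac13)=\tfrac19(3+2\varepsilon+3\varepsilon^2),\qquad P(\varepsilon,\tfrac\varepsilon3)=\tfrac\varepsilon9(3-9\varepsilon-\varepsilon^2+15\varepsilon^3).$$

For $\varepsilon>0$ the cubic has its minimum at $\varepsilon=(1+\sqrt{406})/45$, where it exceeds $0.1$. Thus $P>0$ for $\nu\ge\nu_b$.

*On and below this line $\tau>\tau_*$.* Since $\tau_\nu<0$ there, it suffices to check the line itself. On the part $\varepsilon\ge1$ we have just shown that $\tau$ increases. On the part $\varepsilon\le1$, Eqs. (27) give

$$\frac{d}{d\varepsilon}\tau(\varepsilon,\varepsilon/3)=-\frac{4\varepsilon(3-\varepsilon^2)}{9q(1+Q)B}<0 .\tag{28}$$

The minimum is therefore at the corner, where

$$\tau(1,\tfrac13)=\frac\pi4+\sqrt{\frac3{10}}\arccos\frac1{\sqrt6}=1.415\ldots>\tau_* .$$

It follows that $\tau_\varepsilon>0$ at every solution of Eq. (26), so there is at most one solution for each $\nu$.

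For existence, note that $\tau\to0$ as $\varepsilon\to0$ at fixed $\nu>0$. At $\varepsilon=3$, Eqs. (10) and (11) give $t_{\rm in}\ge q/\sqrt{1+Q}\ge q/4$ and $t_{\rm out}=(\pi-\arctan q)/2$. The sum of these expressions is smallest at $q=1$. Hence $\tau(3,\nu)\ge3\pi/8+1/4>\tau_*$, and a solution exists below $\varepsilon=3$.

Finally, $j\ge2$ would require $\tau\ge2\tau_*>2.8$. For $\varepsilon\ge1$ we have $\kappa t_{\rm in}\le\pi/2$ and $\kappa\ge\sqrt2$, so $\tau\le\pi/(2\sqrt2)+\pi/2<2.7$. For $\varepsilon<1$ we have $\tau\le\tau(\varepsilon,0)\le\tau(0^+,0)=\pi/\sqrt2$, because $P(\varepsilon,0)<0$. This completes the proof.

### C. Landau damping of the monopole mode

In Eq. (22) we put $j=1$, $d\lambda^2=\varepsilon\,d\nu$, $\delta(\omega_r-\sqrt5)=(\pi/5)\delta(\tau-\tau_*)$ and $h_1=I/\tau_*$. The integral over $\varepsilon$ selects the single root $\varepsilon_*(\nu)$. Equations (4) and (19) then give Eq. (1), with

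$$\boxed{\;F(\theta)=7\sqrt{\frac\pi8}\int_0^1 d\nu\left.\frac{\varepsilon\,I^2}{4\theta\,\tau_\varepsilon\,\sinh^2(\varepsilon/2\theta)}\right|_{\varepsilon=\varepsilon_*(\nu)}\;}\tag{29}$$

Here $I=\int_0^{\tau_*}(h-\varepsilon/2)\cos(\sqrt5\,t)\,dt$, since a constant does not contribute to this harmonic. The part of the integral outside the condensate is elementary. Using Eqs. (6), (9) and (11), and $\sqrt5\,t_{\rm out}=\pi-\sqrt5\,t_{\rm in}$, we obtain

$$I=\frac{Q^2}{2\varepsilon}\int_0^{t_{\rm in}}\!\frac{\cos(\sqrt5\,t)\,dt}{\left(1+\sqrt{1+Q}\cos\kappa t\right)^2}+\frac{4-5\varepsilon}{2\sqrt5}\sin(\sqrt5\,t_{\rm in})+2q\cos(\sqrt5\,t_{\rm in}).\tag{30}$$

Equations (29) and (30) are our main result. They show in particular that $\gamma\propto N_0^{1/5}$ at fixed $\theta$.

The integral converges at both ends. For $\nu\to1$, Eqs. (11) and (26) give $\varepsilon_*-1\propto q$, so $\tau_\varepsilon\propto1/q$ while $I$ stays bounded. The end $\nu\to0$ is examined below.

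*High temperature.* We use $1-z^2/3\le(z/\sinh z)^2\le1$ with $z=\varepsilon_*/2\theta<3/(2\theta)$. At every temperature,

$$C\theta\left(1-\frac{3}{4\theta^2}\right)\le F(\theta)\le C\theta,\qquad C=7\sqrt{\frac\pi8}\int_0^1G\,d\nu,\qquad G=\frac{I^2}{\varepsilon_*\tau_\varepsilon}.\tag{31}$$

Thus the linear law is approached as soon as $k_BT$ exceeds $\mu$. This early onset was noticed numerically in Ref. [6]. Its cause is the upper bound on the resonant energies, which has no counterpart in the uniform gas.

Table I lists values obtained by hand from Eqs. (26), (27a) and (30). The trapezoidal rule in $c=\sqrt{1-\nu}$ gives $\int G\,d\nu\approx0.72$, so that $C\approx3.2$. The same nodes give $F(1)\approx2.2$. These numbers are quadrature estimates without a rigorous error bound. For the $N_0=5\times10^4$ rubidium condensate of Ref. [6] they imply $\gamma/\Omega_M\approx0.018$ at $k_BT=\mu$.

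Most of the weight comes from excitations with $\varepsilon\approx2$ that enter the condensate obliquely. They are nearly single particles, which explains the accuracy of the Hartree-Fock approximation reported in Ref. [8].

*Low temperature.* Only small $\varepsilon_*$ matters now. By Sec. V B, $\varepsilon_*<3\nu$ for $\nu<1/3$, so $\varepsilon_*\to0$ as $\nu\to0$. Conversely, let $\varepsilon\to0$ on the resonance curve. Then $t_{\rm out}\to0$ and $t_{\rm in}<\pi/\kappa$, so $\kappa$ is bounded and $\nu=O(\varepsilon)$. Consequently

$$\tau=\frac\pi\kappa-\frac1\kappa\arctan\frac{\kappa q}{1-Z}+\frac12\arctan\frac{2q}{1-\varepsilon}=\frac\pi\kappa+O(\varepsilon^{3/2}).$$

Together with Eq. (27b), this gives

$$\kappa=\sqrt5+O(\varepsilon^{3/2}),\qquad \nu=\tfrac34\varepsilon+O(\varepsilon^{5/2}),\qquad \frac{d\nu}{\tau_\varepsilon}=\frac{d\varepsilon}{|\tau_\nu|}=\frac{5\sqrt5}{2\pi}\left[1+O(\sqrt\varepsilon)\right]\varepsilon\,d\varepsilon .\tag{32}$$

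To find $I$, put $t'=\tau_*-t$ and $\bar h=h-\varepsilon/2$, and define $J_m=\int_0^{\tau_*}\bar h\,t'^m\,dt'$.

The moment $J_0$ is elementary. Outside the condensate, Eq. (11) contributes $(t_{\rm out}-q)/2$. Inside, Eq. (8) gives $\bar h\,dt=s\,d\xi/[2(s+1)]$, with $s+1=\sqrt{1+Q+2\xi^2}$ and $0<\xi<q$. Since $1+Q+2q^2=(1+\varepsilon)^2$,

$$\begin{aligned}J_0&=\frac14\arctan\frac{2q}{1-\varepsilon}-\frac1{2\sqrt2}\,{\rm artanh}\frac{\sqrt2\,q}{1+\varepsilon}\\ &=q\varepsilon\nu-q^3\varepsilon+\tfrac65q^5+O(\varepsilon^{7/2})=\tfrac{19}{20}\varepsilon^{5/2}+O(\varepsilon^{7/2}).\end{aligned}\tag{33}$$

The inner and outer parts are each of order $\varepsilon^{3/2}$, but they cancel at that order.

For the higher moments we use $t_{\rm out}=\sqrt\varepsilon\,[1+O(\varepsilon)]$. Equations (9), (11) and (32) give

$$\bar h=t'^2-\frac\varepsilon2+O(\varepsilon^2)\quad(t'<t_{\rm out}),\qquad \bar h=\frac{\varepsilon^3}{2t'^4}\left[1+O(t'^2)\right]\quad(t'>t_{\rm out}).$$

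Hence $J_2=(\frac1{30}+\frac12)\varepsilon^{5/2}+O(\varepsilon^3)$ and $\int|\bar h|\,t'^4dt'=O(\varepsilon^3)$. Expanding $\cos(\sqrt5\,t)=-1+\frac52t'^2+O(t'^4)$, we find

$$I=-J_0+\tfrac52J_2+O(\varepsilon^3)=\tfrac{23}{60}\,\varepsilon^{5/2}+O(\varepsilon^3).\tag{34}$$

We insert Eqs. (32) and (34) into Eq. (29) and use $\int_0^\infty\varepsilon^7(-f')\,d\varepsilon=7!\,\zeta(7)\,\theta^7$. The result is

$$\frac{\gamma}{\Omega_M}=\frac{161^2}{4}\sqrt{\frac5{2\pi}}\;\zeta(7)\,\sqrt{n_0a^3}\left(\frac{k_BT}\mu\right)^7\left[1+O(\sqrt\theta)\right].\tag{35}$$

This rate is three powers of $T$ below that of the uniform gas, and it differs even more from the $T^{3/2}$ law for stochastic motion [9]. Equation (6) shows why. The kinetic energy of a phonon is half its total energy all along the orbit, so it has no component at $\Omega_M$. The coupling arises mainly during reflection at the surface, and there its leading term cancels.

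In Eq. (35) the limit $\mu/\hbar\omega_{\rm ho}\to\infty$ precedes $\theta\to0$. In a finite condensate the boundary layer will modify this law at sufficiently low temperature. We have not calculated that correction, and we do not claim that the $T^7$ regime is reached for the atom numbers of Ref. [6].

## VI. SUMMARY

In the Thomas-Fermi limit, thermal excitations couple to the monopole mode of a spherical trap only through their kinetic energy. We have used this to reduce the Landau damping rate to the quadrature (29), which requires no Bogoliubov eigenfunctions, level widths or extrapolation. The resonant orbits form a single family with energies below $3\mu$, which explains the early onset of the linear temperature dependence. At low temperature the rate follows the $T^7$ law (35).

Once the direct action of the drive is included, the temperature-induced resonances between hydrodynamic modes cancel. What remains is a continuum and a line at $2\omega_{\rm ho}$ with the strength (24). Finite-size corrections and collisions lie outside the present calculation.

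**TABLE I.** Resonant orbits as a function of $c=\sqrt{1-\nu}$. The function $G$ vanishes at $c=0$ and $c=1$.

| $c$ | $\varepsilon_*$ | $t_{\rm in}$ | $\tau_\varepsilon$ | $I$ | $G$ |
|---|---|---|---|---|---|
| 0.1 | 1.54 | 0.049 | 0.285 | 0.194 | 0.09 |
| 0.2 | 1.97 | 0.096 | 0.159 | 0.362 | 0.42 |
| 0.3 | 2.28 | 0.143 | 0.120 | 0.496 | 0.90 |
| 0.4 | 2.44 | 0.192 | 0.102 | 0.586 | 1.38 |
| 0.5 | 2.43 | 0.248 | 0.096 | 0.622 | 1.66 |
| 0.6 | 2.24 | 0.318 | 0.098 | 0.587 | 1.58 |
| 0.7 | 1.80 | 0.418 | 0.113 | 0.458 | 1.04 |
| 0.8 | 1.08 | 0.594 | 0.178 | 0.218 | 0.25 |
| 0.9 | 0.357 | 0.889 | 0.79 | 0.024 | 0.002 |
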